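\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{All open books on spheres of large dimension are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse of Milnor's fibration theorem in arbitrary codimension. For every $p\geq2$ and every $n$ above an explicit bound, each open book of $S^{n-1}$ over $S^{p-1}$ is given by the argument $f/|f|$ of a polynomial map $f:\R^n\to\R^p$ with a weakly isolated singularity. It is also the Milnor fibration of a rational $C^k$ germ with an isolated critical point. For all $n\geq p+5$ the same holds whenever an invariant in a finite group vanishes.
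\end{abstract}

\maketitle

\section{Introduction}

Akbulut and King \cite{ak} showed that every link in $S^3$ is the link of a real polynomial singularity, and Bode \cite{bode} showed that the polynomial can be taken to be semiholomorphic. These singularities are \emph{weakly isolated}: near the origin, the zero set contains no other critical point. Both theorems prescribe only the zero set. A singularity often carries more structure, namely a fibration of the complement of its link, and one would like to prescribe this too.

Let $n>p\geq 2$. An \emph{open book} of type $(n,p)$, or Neuwirth--Stallings pair \cite{looijenga}, consists of a non-empty closed submanifold $K\subset S^{n-1}$ with a tubular neighbourhood $K\times D^p$ and a fibration $\varphi:S^{n-1}\setminus K\to S^{p-1}$ that equals $(x,y)\mapsto y/|y|$ on this neighbourhood. We call $K$ the binding. (An empty binding would only be possible in the dimensions of the Hopf fibrations \cite{browder}.) Milnor \cite{milnor} associated such a structure with every isolated critical point of a polynomial map $\R^n\to\R^p$, and pointed out how hard it is to find examples.

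We call an open book \emph{algebraic} if there is a polynomial map $f:\R^n\to\R^p$ with a weakly isolated singularity such that $(S^{n-1}_r,f^{-1}(0)\cap S^{n-1}_r,f/|f|)$ is diffeomorphic to $(S^{n-1},K,\varphi)$ for all small radii $r$. Criteria for $f/|f|$ to be a fibration have been studied extensively, see \cite{rsv,at,cm}. Much less is known about which fibrations occur. Looijenga \cite{looijenga} realized open books with an antipodal symmetry, in particular the connected sum of any open book with a suitably oriented copy of itself. The existence of non-trivial examples in \cite{cl,ahss} rests on this construction.

In this paper we remove all symmetry assumptions. Let $\nu(p)$ be the number of integers $j\in\{1,\ldots,p\}$ with $j\equiv0,1,2,4 \pmod 8$.

\begin{theorem}\label{thm:main}
If $n\geq p(2^{\nu(p)}+1)+1$, then every open book of type $(n,p)$ is algebraic.
\end{theorem}

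An open book has an invariant $\Lambda\in\pi_{n-1}(V_{n,p})$, where $V_{n,p}$ is the Stiefel manifold; see Section \ref{sec:back}. For $p=2$ it is the enhanced Milnor number of Neumann and Rudolph \cite{nr}.

\begin{theorem}\label{thm:even}
If $n\geq p+5$, then every open book of type $(n,p)$ whose invariant $\Lambda$ is divisible by $2$ is algebraic.
\end{theorem}

Since $\Lambda$ is additive under connected sum and $\pi_{n-1}(V_{n,p})\otimes\mathbb{Z}/2$ is finite, Looijenga's second copy can be replaced by a member of a fixed finite list.

\begin{corollary}
For $n\geq p+5$ there are finitely many open books of type $(n,p)$ such that every open book of this type becomes algebraic after connected sum with one of them.
\end{corollary}

If we allow denominators, the critical point becomes isolated in the strong sense.

\begin{theorem}\label{thm:rat}
Let $k\geq1$. Every open book as in Theorem \ref{thm:main} or \ref{thm:even} is the Milnor fibration of a rational germ $(\R^n,0)\to(\R^p,0)$ of class $C^k$ that has no poles and no critical points outside the origin.
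\end{theorem}

We do not prove that the \emph{polynomials} can be chosen to have an isolated critical point, because clearing denominators may create critical points off the zero set. Our results also do not cover the type $(4,2)$. There Benedetti and Shiota \cite{bs} conjectured that all fibered links come from isolated critical points of polynomials, and they proved a weaker analytic statement up to blow-ups. See \cite{bodeT} for progress on their conjecture.

The paper is organized as follows. Section \ref{sec:back} collects background, and Section \ref{sec:outline} outlines the construction. Its steps are carried out in Section \ref{sec:steps}. Theorems \ref{thm:main} and \ref{thm:even} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:rat} in Section \ref{sec:rat}.

\section{Background}\label{sec:back}

Throughout, $m=n-1$ and $d=n-p\geq5$. Let $Y$ be an $m$-manifold. The \emph{jet} of $\Phi:Y\to\R^p$ is the bundle map $\R\oplus TY\to\R^p$, $(s,\xi)\mapsto s\Phi+d\Phi(\xi)$. We say that $\Phi$ is \emph{regular} at the points where its jet is surjective. An everywhere regular map on $S^m$ with a zero defines an open book $(\Phi^{-1}(0),\Phi/|\Phi|)$, and all open books arise in this way. We call $\Phi$ and $\mu\cdot\Phi\circ\psi$ \emph{equivalent} if $\mu$ is a positive function and $\psi$ is an orientation preserving diffeomorphism. The trivial open book is $\Phi_0(x)=(x_1,\ldots,x_p)$. We use three elementary facts.

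\begin{enumerate}[label=(F\arabic*)]
\item Near a regular point, $\Phi$ is equivalent to $\Phi_0$ near some point of $\R^m$. So locally there are \emph{vertical} vector fields, that is, nowhere vanishing fields whose flow preserves $\Phi$ up to a positive factor.
\item Maps joined by a compactly supported homotopy $\Phi_s$ of regular maps are equivalent. Indeed, one can solve $\partial_s\Phi_s+a_s\Phi_s+d\Phi_s(\xi_s)=0$ and integrate.
\item Stereographic projection from a point $\infty$ of the binding is an equivalence between $\Phi_0$ on $S^m\setminus\{\infty\}$ and $\Phi_0$ on $\R^m$. All round balls centred on the binding are equivalent. If such balls are joined by thin tubes along a tree in the binding of a regular map, the result depends up to equivalence only on the tree.
\end{enumerate}

Hence every open book is also represented by a regular map on $\R^m$ that equals $\Phi_0$ outside a compact set. Connected sums are formed by placing such maps side by side along the binding.

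A \emph{formal solution} is a surjective bundle map $\R\oplus TY\to\R^p$. As $\R\oplus TS^m=\R^n$, a formal solution on $S^m$ has a class $\Lambda\in\pi_m(V_{n,p})$. The invariant of an open book is the class of its jet. The \emph{degree} of $\Lambda$ is the degree of the first row $S^m\to S^m$. Note that $V_{n,p}$ is simply connected.

Regularity is an open condition that is invariant under diffeomorphisms. So Gromov's theorem \cite{gromov}, \cite[Chapter 7]{em} applies: near a polyhedron of positive codimension, every compact family of formal solutions is homotopic to a family of jets of regular maps, relative to a closed set near which it already is one.

We also use the {\L}ojasiewicz inequality \cite[Section 2.6]{bcr} in the following form. If $\rho>0$ is a bounded continuous semialgebraic function and all sets $\{\rho\geq\epsilon\}$, $\epsilon>0$, are compact, then every continuous semialgebraic function on the same domain is $O(\rho^{-M})$ for some $M$.

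\section{An outline of the construction}\label{sec:outline}

Looijenga's construction, like the one in \cite{bode}, starts from two copies of the desired object, since polynomials cannot distinguish opposite rays. We also work with pairs of identical regions. Our main tool allows us to change which regions are paired.

We use two models. In both, some coordinates $v$ are split into at least two blocks $v_i$ of even dimension, and $\iota_i$ changes the sign of the $i$th block. Put
\[
a_i=(1+|v_i|^2)^{-1},\qquad u_i=\sqrt{a_i}\,v_i .
\]
Each model consists of manifolds $L_\varrho$, for small $\varrho>0$, with a function $t$ and a map $g_0:L_\varrho\to Y$.

\begin{itemize}
\item In the \emph{spherical model}, $L_\varrho=\{X\in\R^n:|X|^2=\varrho\}$, $t=|X|^2$, $v=X/t$, $Y=S^m$ and $g_0=u/|u|$.
\item In the \emph{flat model} we write $x=(w,v)\in\R^m$, where $w$ includes $x_1,\ldots,x_p$. Here $L_\varrho=\R^m\times\{t=\pm\varrho\}$, $Y$ consists of two copies of $\R^m$, and $g_0=(w,(1+\varrho|v|^2)u)$. Nothing will be changed on the copy with $t<0$.
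\end{itemize}

The \emph{basic functions} are $t$, the $a_i$, and the entries of $a_iv_i\otimes v_i$ and $a_i^2v_i$. In the flat model we add the entries of $(1,w)/(1+|w|^2)$ and $(1,\eta)/(1+\eta^2)$, where $\eta=t|v|^2$. Let $\cR$ be the smallest real algebra that contains $1/t$ and the basic functions and is closed under $(b_1,\ldots,b_j)\mapsto(1+\sum b_i^2)^{-1}$. Let $\cP\supset\cR$ be defined in the same way with the operation $b\mapsto(1+b^2)^{-1/2}$.

A \emph{marking} is a family of $C^1$ diffeomorphisms $g:L_\varrho\to Y$. We measure derivatives in the metric pulled back by $g$. A function is \emph{tame} if its $C^1$ norm is bounded as $\varrho\to0$, and \emph{negligible} if this norm tends to $0$. It is \emph{admissible} if, up to a negligible error, it is a $C^1$ function of finitely many tame elements of $\cR$. We define \emph{$\cP$-admissible} functions in the same way.

Let $\Phi:Y\to\R^p$ be smooth, but not necessarily regular. A \emph{realization} of $\Phi$ is a marking $g$ together with a positive function $\lambda$ on $L_\varrho$ such that
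\begin{enumerate}[label=(\roman*)]
\item the basic functions are tame, and $\log\lambda$ and all $G\circ g$ with $G\in C_c^\infty(Y)$ are $\cP$-admissible;
\item in the spherical model, $\lambda\cdot\Phi\circ g$ is admissible;
\item in the flat model, $\lambda\cdot\Phi\circ g-\Phi_0$ is admissible, and $g=g_0$, $\lambda=1$, $\Phi=\Phi_0$ outside a compact subset of $Y$.
\end{enumerate}

Suppose that an open set $Z\subset Y$ is identified with a disjoint open set, its \emph{twin}, by a diffeomorphism that preserves $\Phi$ and the orientation. We call $Z$ \emph{free} if $G\circ g$ and $\lambda\cdot G\circ g$ are admissible for every $G\in C_c^\infty(Z)$, copied to the twin. A compact set is free if it has a free neighbourhood. Freeness is a local property, by partitions of unity. Two operations obviously preserve realizations:
\begin{enumerate}[label=(M\arabic*)]
\item changing $\Phi$ arbitrarily on a compact subset of a free open set, and in the same way on the twin;
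\item a compactly supported equivalence, absorbed into $g$ and $\lambda$. Free sets are carried along, provided that the factor $\mu$ agrees on twins.
\end{enumerate}
We say that a set \emph{can be made free} if it is free for another realization of the same $\Phi$. In such statements it is understood that all sets involved have twins under a single identification, and that every change is copied there. The realization will only change near these sets, so other free sets are unaffected.

The construction has five steps.
\begin{enumerate}[label=Step \arabic*:, leftmargin=*]
\item Represent $\Lambda$ by a formal solution that is locally symmetric.
\item Deform it to a realized map that is regular outside some free balls.
\item Show that free sets can be enlarged.
\item Use this to replace the map from Step 2 by the given open book.
\item Approximate by a rational map and clear denominators.
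\end{enumerate}

\section{The individual steps}\label{sec:steps}

Use block coordinates on $Y$ and let $M_i$ be the set where the $i$th block has maximal length. In the flat model we only consider the \emph{shell}, where this maximum exceeds $1$, in the copy $t>0$. A function or formal solution is \emph{symmetric} if it is $\iota_i$-invariant near $M_i$ for every $i$. For a set $I$ of indices, the group generated by the $\iota_i$, $i\in I$, acts freely on $M_I=\bigcap_{i\in I}M_i$.

\subsection{Symmetric formal solutions (Step 1)}

The following lemma is in the spirit of the Kahn--Priddy theorem \cite{kp}.

\begin{lemma}\label{lem:formal}
Let $N=2^{\nu(p)}$ and $j=n-pN\geq p+1$. Every class $\Lambda$ of odd degree is represented by a symmetric formal solution in a spherical model. Every class of even degree is represented by a symmetric formal solution in a flat model that equals the jet of $\Phi_0$ outside a compact subset of the shell.
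\end{lemma}

\begin{proof}
For even degree take blocks $v_1,\ldots,v_p$ of size $N$, and let $A_0$ be the jet of $\Phi_0$.

Suppose that the degree is odd. The first row is homotopic to its negative, so $n$ is even. Then the map sending $x$ to the reflection in $x^\perp$ gives a class of degree $\pm2$. Hence there is a class of degree $1$, and $S^m$ has $p-1$ independent vector fields. By Adams' theorem \cite{adams}, $2^{\nu(p-1)}$ divides $n$. Take blocks $v_1,\ldots,v_p$ of size $N$ and $v_0$ of size $j$. Every block carries $p-1$ anticommuting orthogonal complex structures $J_l$. The rows $x,J_1x,\ldots,J_{p-1}x$ form a formal solution $A_0$ of degree $1$.

In both cases $A_0$ is invariant under all $\iota_i$, and it gives an equivariant splitting $\R\oplus TY=\R^p\oplus E$ with $E=\ker A_0$. The shell, respectively $Y\setminus M_0$, is equivariantly $\R^j\times\Sigma$, where $\Sigma$ is the unit sphere of $(\R^N)^p$. We will change $A_0$ on a compact subset of $\R^j\times\Sigma$.

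\emph{Translation into bordism.} Composing $A_0$ with reflections maps the bundle
$T(E)=P(\R^p\oplus E)/P(E)$ to the bundle of formal solutions. On fibres this map is $2d$-connected \cite{james}, so $\Lambda$ comes from a section of $T(E)$. A fibre of $T(E)$ is the Thom space of $\alpha\otimes E$ over $\RP^{p-1}$, where $\alpha$ is the tautological line bundle. By the Pontryagin--Thom construction, a section corresponds to a closed $(p-1)$-manifold $C_0\subset Y$ with a map to $\RP^{p-1}$ and an isomorphism of its normal bundle with $\alpha\otimes E$. Since $d>p+1$, its homotopy class is determined by the abstract bordism class of $C_0\to\RP^{p-1}$ with the induced stable framing of $TC_0\oplus d\alpha$.

Modulo $2$, the degree of $C_0\to\RP^{p-1}$ counts the points where the first row is opposite to that of $A_0$. It is therefore even. All Stiefel--Whitney classes of $C_0$ are pulled back from $\RP^{p-1}$, so all characteristic numbers of this map vanish. Hence it bounds a compact $p$-manifold $W\to\RP^{p-1}$ \cite{cf}. Let $\xi\in KO(W,\partial W)$ be the class of $TW\oplus d\alpha$ relative to the given framing.

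\emph{We may assume that $\xi=\sum_{i=1}^p(L_i-1)$ for line bundles $L_i$ trivialized on $\partial W$.} Initially $\xi$ is represented by a bundle of rank $p$ trivialized on $\partial W$. Suppose that it is represented by the sum of some line bundles and a bundle $U$ of rank at least $2$. Choose a generic section $s$ of $U$ that is the first basis vector near $\partial W$. On $P(U)$ let $L$ be the tautological bundle and $Q=U/L$. The zero set $W'\subset P(U)$ of the section of $Q$ induced by $s$ has the same boundary as $W$, and $TW'=TW+L\otimes Q-Q$. Passing to $W'$ therefore replaces $U=L\oplus Q$ by $L\oplus(L\otimes Q)$. The claim follows by induction on the rank of $U$.

Let $\mathbb{P}=(\RP^N)^p$, and let $\mathcal D\subset\mathbb P$ be the complement of the affine chart $(\R^N)^p$. Embed $W$ in $\R^j\times\mathbb P$ by a generic map that classifies the $L_i$ and sends $\partial W$ into $\R^j\times B$, where $B$ is a round open ball in the affine chart. We have $T\mathbb P=\sum((N+1)L_i-1)$. Moreover, $N(L_i-1)=0$ in $KO(W,\partial W)$, because $\widetilde{KO}(\RP^p)$ has order $N$ \cite{adams}. With $\tilde E=\R^{j-p}\oplus\bigoplus NL_i$ we obtain a stable isomorphism
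\begin{equation}\label{eq:normal}
TW\oplus(\alpha\otimes\tilde E)\cong T(\R^j\times\mathbb P)|_W
\end{equation}
that extends the framing on $\partial W$. As $d>p+1$, it identifies the normal bundle of $W$ with $\alpha\otimes\tilde E$. So $W$ defines a compactly supported section of $T(\tilde E)$ over $\R^j\times(\mathbb P\setminus B)$. Its restriction to $\R^j\times\partial B$ corresponds to a manifold that is bordant to $C_0$, through the part of $W$ over $B$.

Now $\mathcal D$ is the quotient of $\Sigma$ that identifies $x$ with $\iota_ix$ for $x\in M_i$, and $\mathbb P\setminus B$ is the mapping cylinder of $\Sigma\to\mathcal D$. The bundle $E$ descends to $\R^j\times\mathcal D$, where it is stably isomorphic to $\tilde E$, so we may use it in place of $\tilde E$ in \eqref{eq:normal}. Restrict the section to $\R^j\times\mathcal D$ and pull it back to $\R^j\times\Sigma$. The result is $\iota_i$-invariant on $M_i$ and represents $\Lambda$. To make it invariant near $M_i$, pull it back by an equivariant self-map of $\Sigma$, equivariantly homotopic to the identity, that sends a neighbourhood of each $M_i$ into $M_i$.
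\end{proof}

\subsection{Realizing symmetric maps (Step 2)}

\begin{lemma}\label{lem:sym}
The pair $(g_0,1)$ satisfies (i). If $G$ is a smooth symmetric function on $Y$, with compact support in the shell in the flat case, then $G\circ g_0$ is admissible.
\end{lemma}

\begin{proof}
Consider $h=\varrho|v|^2=\varrho\sum|u_i|^2/(1-|u_i|^2)$ as a function of $u$ on a product of open unit balls. It satisfies $|\nabla h|\leq C(\varrho+\nabla h\cdot u)$ and $\nabla h\cdot u\geq2h$. The map $\tilde u=(1+h)u$ is a radial diffeomorphism onto Euclidean space, with
\[
d\tilde u=(1+h)\,du+u\,dh,\qquad \nabla h\cdot d\tilde u=(1+h+\nabla h\cdot u)\,dh .
\]
Hence $dh$ and $du$ are bounded in terms of $d\tilde u$. In the spherical model $L_\varrho=\{h=1\}$, and the same inequalities show that $u\mapsto u/|u|$ is uniformly bi-Lipschitz on it. So $u\in\cP$ is tame. The basic functions $a_i=1-|u_i|^2$, $u_i\otimes u_i$ and $a_i^{3/2}u_i$ are then tame, as are the remaining ones. Since $\operatorname{sign}t$ is $\cP$-admissible, (i) follows.

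On the support of $G\circ g_0$ we have $\max|u_i|\to1$, and in the flat case $\eta$ stays in a compact subset of $(0,\infty)$. Near a point $u$ with $I=\{i:|u_i|=1\}$, the basic functions give a $C^1$ embedding of the quotient by the $\iota_i$, $i\in I$, and they separate this orbit from all other points. Since $G$ is invariant there, a partition of unity expresses $G\circ g_0$ as a $C^1$ function of the basic functions.
\end{proof}

Let $D\subset\R^{m-1}$ be the unit disc. A \emph{box} is a positively oriented embedding of $D\times[a,b]$, with last coordinate $x_m$. It has a left face, a right face and a side. A \emph{cap} is a box such that $\Phi=\Phi_0$ near the left face and the side, $\Phi$ is regular near the right face, and the jet near the boundary extends to a formal solution on the box.

A \emph{junction} consists of four disjoint copies $S_1,\ldots,S_4$ of $D\times[-1,1]$, near which $\Phi=\Phi_0$, with the following properties:
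\begin{itemize}
\item $G\circ g$ and $\lambda\cdot G\circ g$ are admissible for every $G$ that is supported near the boxes and agrees on all four;
\item the left end $D\times[-1,-\frac12]$ is free for each of the pairs $(S_1,S_2)$ and $(S_3,S_4)$;
\item the right end $D\times[\frac12,1]$ is free for each of the pairs $(S_1,S_3)$ and $(S_2,S_4)$.
\end{itemize}
Replacing $D$ by small discs centred on the binding, we see that one junction contains as many disjoint junctions as we like.

\begin{lemma}\label{lem:start}
Let $A$ be a formal solution as in Lemma \ref{lem:formal}. There is a realized map $\Psi$ with a junction that is regular outside finitely many pairs of free caps. Its jet extends over the caps, in the same way on twins, to a formal solution homotopic to $A$. The sides of the caps and of the junction boxes are joined to each other, and in the flat case to infinity, by arcs in the regular part of the binding.
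\end{lemma}

\begin{proof}
Choose a point $q\in M_1\cap M_2$ that lies in no other $M_i$, and interior points $q_i\in M_i$. Take an embedded arc $\Gamma$ through $q,\iota_1q,\iota_2q,\iota_1\iota_2q$ and all $q_i,\iota_iq_i$ that is symmetric near these points and otherwise generic. In the flat case let it end on the unbounded part of the binding of $\Phi_0$ outside the support of our changes. Near $\Gamma$ and its images under the local involutions, let $\Psi$ be a symmetric submersion to $\R^p$ that vanishes on $\Gamma$. Since $V_{n,p}$ is simply connected, $A$ can be deformed symmetrically to the jet of $\Psi$ there.

We extend $\Psi$ by descending induction on $|I|$. For $|I|\geq2$ the set $M_I$ has positive codimension. Apply Gromov's theorem near $M_I$ in the quotient by the $\iota_i$, $i\in I$, relative to the part already treated. The homotopy can be cut off away from the other $M_i$, so $A$ stays symmetric.

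For $I=\{i\}$, the relevant part of $M_i/\iota_i$ is a compact connected manifold. It contains a polyhedron of positive codimension that includes its boundary and the image of $\Gamma$, and whose complement is an open ball. Apply Gromov's theorem to this polyhedron. What remains lies in a closed ball, over which we extend $\Psi$ arbitrarily. Enlarge this ball by a finger that ends on the binding near $q_i$. Its two lifts are then caps, whose left faces and sides form the tip of the finger.

By Lemma \ref{lem:sym}, $\Psi$ is realized, the caps are free, and four small boxes about the orbit of $q$ form a junction.
\end{proof}

\subsection{Enlarging free sets (Step 3)}

The next lemma is the algebraic core of the paper. The square roots that define a hypersurface can be eliminated if we replace the hypersurface by $2^k$ parallel copies. The idea of trading square roots for a power of $2$ is familiar from Mah\'e's work on signatures \cite{mahe}.

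\begin{lemma}\label{lem:finger}
Let $Z$ be a free open set. Let $O=\R^{m-1}\times(-1,1)$ be a chart with coordinates $(z,y)$ in which $\Phi$ does not depend on $y$, and let $h_s$, $s\in[0,1]$, be a compactly supported isotopy of $\R^{m-1}$ with $h_0=\mathrm{id}$. Let $C$ be a compact set with
\[
C\setminus O\subset Z,\qquad C\cap O\subset\{(h_1(z),0):(z,0)\in Z\}.
\]
Then $C$ can be made free by changing the marking over $O$.
\end{lemma}

\begin{proof}
Let $Z_1\subset Z$ be a compact neighbourhood of the set obtained from $C$ by applying $h_1^{-1}$ in $O$. Choose a smooth function $\zeta$ that is $1$ near $\supp h\times\{0\}$ and $-1$ outside a compact subset of $O$. We cut off $z$ and $y$ far from this subset, and copy all three functions to the twin.

\emph{(a) Removing the poles over $Z$.} Since bump functions on $Z$ are admissible, there is a tame $\omega\in\cR$ with $\omega\geq1$ over $Z_1$ and $\omega\leq-2$ outside a compact subset of $Z$ and its twin. Choose a finite tuple $e$ of tame elements of $\cR$, including $\omega$ and the basic functions, and a finite tuple $f$ of tame elements of $\cP$, with the following property. Up to negligible errors, $z,y,\zeta,\lambda$ are $C^1$ functions of $f$, and they are $C^1$ functions of $e$ where $\omega\geq-1$.

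The entries of $f$ are polynomials in $e$, $1/t$ and $s_1^{\pm1},\ldots,s_J^{\pm1}$. Here $s_j^2=1+b_j^2$, and $b_j$ is such a polynomial in the earlier roots. Regard $e$ as an independent variable in a large closed ball $\mathbb B$. Introduce $c\neq0$, $c'$ and $\sigma_1,\ldots,\sigma_J$ by
\[
c-c'=\omega,\qquad cc'=t^2,\qquad \sigma_j^2=t^{2l_j}(1+b_j^2)+c^{2l},
\]
where in $b_j$ each $s_i$ is replaced by $\sigma_i/t^{l_i}$. The even integers $l_1\ll\cdots\ll l_J\ll l$ are chosen so that $t^{l_j}b_j$ and
\[
f^\flat=(c')^l f(\sigma_1/t^{l_1},\ldots,\sigma_J/t^{l_J})
\]
are polynomials in $e$, $c^{\pm1}$ and the $\sigma_i^{\pm1}$. These equations define a semialgebraic manifold $V$ that maps to $\mathbb B$ by a local diffeomorphism. Over $t\neq0$ all $2^{J+1}$ solutions are real, and they are distinguished by the signs of $c$ and the $\sigma_j$. We map $L_\varrho$ to the sheet where all signs are positive.

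On $L_\varrho$ the difference $f^\flat-(c')^lf$ is negligible. Indeed, where $c\leq|t|^{1/2}$ the term $c^{2l}$ has a negligible effect, and elsewhere $c'\leq|t|^{3/2}$, so that both terms are negligible. As $c'$ is tame, so is $f^\flat$. Where $\omega\leq-\frac12$ we recover $f$ from $\mathbf e=(e,f^\flat)$. Hence $z,y,\zeta,\lambda$ are everywhere $C^1$ functions of $\mathbf e$, up to negligible errors.

\emph{(b) Parallel copies.} Put $k=J+2$. Fix a small $\delta>0$ and then $\theta\ll2^{-k}\delta$. Choose polynomials $\tilde y,\tilde\zeta$ in $\mathbf e$ that are $\theta$-close to $y,\zeta$ in $C^1$ for small $\varrho$. Let
\[
(\tau_1,\ldots,\tau_k)=(c,\sigma_1,\ldots,\sigma_J,\tilde\zeta),\qquad r=\kappa\,c^2\tilde\zeta^2/(1+\tilde\zeta^2),
\]
where $\kappa>0$ is chosen last and as small as necessary. On $V\setminus\{\tilde\zeta=0\}$ the {\L}ojasiewicz inequality bounds $\tilde y$, $\tau_j^{\pm1}$, their derivatives and $dr/r$ by a fixed power of $1/r$. For large integers $q_1\ll\cdots\ll q_{k+1}\ll q$ define
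\[
P_0=\tilde y,\qquad P_j=P_{j-1}^2-r^{q_j}\tau_j,\qquad \varepsilon=r^{q_{k+1}},\qquad S_j=\frac{P_j}{\sqrt{P_j^2+\varepsilon^2}},
\]
\[
\beta=1-S_k^2=\frac{\varepsilon^2}{P_k^2+\varepsilon^2},\qquad T=\sum_{j=0}^k2^{-j}S_0S_1\cdots S_j,\qquad \psi=\Bigl(\frac{\tilde\zeta^2}{1+\tilde\zeta^2}\Bigr)^q .
\]

Let $V^+\subset V$ be the set where all $\tau_j$ are positive. If $\tau_j<0$, then $P_j\geq r^{q_j}|\tau_j|$ and $P_{i+1}\geq P_i^2/2$ for $i\geq j$. Consequently,
\begin{equation}\label{eq:flat}
\beta\text{ and }d\beta\text{ are bounded by a high power of }r\text{ on }V\setminus V^+ .
\end{equation}

On $V^+$ call the index $j$ \emph{active} at a point if $|P_j|\leq\sqrt\varepsilon$ there. If $j$ is active, then downward induction gives $P_{i-1}^2\geq r^{q_i}\tau_i/2$ for $1\leq i\leq j$. So at most one index is active, and then $\tilde y=O(r)$ and
\[
dP_j=2^jP_0\cdots P_{j-1}\,(d\tilde y+O(r)).
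\]
Thus $S_0\cdots S_{j-1}\,dS_j$ is a positive multiple of a form $\varpi=d\tilde y+O(r)$. For an inactive index, $S_j=\pm1+O(r)$ and $dS_j=O(r)$. Moreover, $\partial T/\partial S_j$ is the product of $S_0\cdots S_{j-1}$ and a number that is at least $2^{-k}$. Therefore, on the part of $L_\varrho$ where $\tilde\zeta>0$, there is at each point a number $\mu\geq0$ with
\begin{equation}\label{eq:dT}
dT=\mu\varpi+O(r),\qquad dS_j=\mu_j\varpi+O(r),\qquad |\mu_j|\leq2^{k+1}\mu .
\end{equation}
If no index is active, we take $\varpi=d\tilde y$ and $\mu=0$.

\emph{(c) Stretching the marking.} Let $\chi$ be a function of $\tilde\zeta$, with derivative at most $5\delta$ in absolute value, that is positive exactly for $\tilde\zeta>0$, equals $\delta\psi$ for small $\tilde\zeta>0$, and equals $\delta$ for $\tilde\zeta\geq\frac14$. Put $T_0=2-2^{1-k}$ and
\[
y'=y+\chi\cdot(T-T_0).
\]
This is a $C^1$ function because $q$ is large. By \eqref{eq:dT},
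\begin{equation}\label{eq:dy}
dy'=(1+\chi\mu)\varpi+\gamma ,
\end{equation}
where $\gamma=O(\delta)$ everywhere, and $\gamma=O(\theta)$ where $\tilde\zeta\geq\frac14$.

Hence $g_1=(z,y')$ is a marking, and $dy$ and $\chi\mu\varpi$ are bounded with respect to it. So tame and negligible functions keep these properties. Extended by zero to $\tilde\zeta\leq0$, the functions $\psi T$, $\psi\beta$ and $\psi\beta^2$ are tame for $g_1$.

Along the level sets of $y'$ in $\{\tilde\zeta\geq\frac14\}$, equations \eqref{eq:dT} and \eqref{eq:dy} give
\begin{equation}\label{eq:slow}
d\beta=O(2^k\theta/\delta).
\end{equation}

We claim that $\beta\geq\frac12$ on a neighbourhood of $\{z\in\supp h,\ y'=0\}$ that is independent of $\varrho$. For fixed $z\in\supp h$, consider the zero of $P_k$ with the largest $y$. There $P_0,\ldots,P_{k-1}$ are positive, because $P_j<0$ at every zero of $P_{j-1}$. On the interval around it where $|P_k|\leq\varepsilon$ we have $\beta\geq\frac12$ and $y'=2^{-k}\delta S_k+O(\theta)$, while $S_k$ runs from $-1/\sqrt2$ to $1/\sqrt2$. This proves the claim.

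\emph{(d) Taking traces.} Let $B$ be one of $\psi\beta$, $\psi\beta^2$ or an entry of $\psi\beta\mathbf e$. It is a rational function on $V$, so its sum over all sheets is a rational function of $e$. By \eqref{eq:flat}, the contribution of $V\setminus V^+$ to this sum is a $C^1$ function on all of $\mathbb B$, including the points with $t=0$. On $L_\varrho$ this contribution is therefore admissible.

Add $t^{2M}$ to the denominator of $\beta$. Then the sum has no poles for $t\neq0$, and for large $M$ it has changed by a negligible amount. Indeed, for fixed $t$ the factor $\psi$ makes the change tend to zero in $C^1$ with the added constant, and by the {\L}ojasiewicz inequality a power of $t$ is small enough. In the same way, replacing the reciprocal $1/Q$ of its denominator by $Q/(Q^2+t^{2M'})$ turns the sum into an element of $\cR$. This element is tame for $g_1$ by (c).

It follows that $B$, extended by zero to $\tilde\zeta\leq0$, is admissible for $g_1$. Taking quotients of these functions, we conclude that
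\begin{equation}\label{eq:adm}
\text{every $C^1$ function of $(\mathbf e,\beta)$ supported in $\{\tilde\zeta\geq\tfrac14,\ \beta\geq\tfrac18\}$ is admissible.}
\end{equation}
The same regularization, applied to the square roots in the $S_j$ and to $\operatorname{sign}\tilde\zeta$, shows that $\chi T$ is $\cP$-admissible.

\emph{(e) The finger move.} Let $b=b(\beta)$ be a smooth function with values in $[0,1]$ that is $0$ for $\beta\leq\frac14$ and $1$ for $\beta\geq\frac12$. Put $g_2=(h_b(z),y')$. By \eqref{eq:slow}, $z\mapsto h_b(z)$ is a local diffeomorphism on each level set of $y'$. It is the identity outside a compact set, and hence a diffeomorphism. So $g_2$ is a marking that is uniformly bi-Lipschitz equivalent to $g_1$, and it satisfies (i). Since $\Phi$ does not depend on $y$,
\[
\lambda\cdot\Phi\circ g_2-\lambda\cdot\Phi\circ g=\lambda\cdot\bigl(\Phi(h_b(z))-\Phi(z)\bigr),
\]
which is admissible by \eqref{eq:adm}. Thus $(g_2,\lambda)$ realizes $\Phi$.

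By the claim in (c), and because $\delta$ is small, $g_2^{-1}$ maps a fixed neighbourhood of $C$ into $g^{-1}(Z_1)$. There $c\geq\omega\geq1$, so $\mathbf e$, $\chi T$ and $\psi\beta$ are $C^1$ functions of $e$. As $Z$ was free, this neighbourhood of $C$ is free for $(g_2,\lambda)$.
\end{proof}

Lemma \ref{lem:finger} only adds sets of positive codimension. To add a cell of full dimension we surround it by free walls and then push its contents to the binding.

\begin{lemma}\label{lem:engulf}
Let $C$ be a free compact set, and let $O\cong\R^m$ be an open set on which $\Phi$ is regular, with $C\cap O=\{x_m\leq0\}$. Suppose that the binding crosses $\{x_m=0\}$ transversely at some point. Then the union of $C$ with any compact subset of $O$ can be made free by changes over $O$.
\end{lemma}

\begin{proof}
Triangulate a fine cubical grid in $O$ periodically and perturb its vertices slightly. By Thurston's jiggling lemma \cite{thurston}, applied to finitely many local line fields, we may assume that in a given compact region every $(m-1)$-simplex is transverse to a vertical vector field. We may also assume that every cube there lies in a chart as in (F1).

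Over a large square in $\{x_m=0\}$, the cubes that touch $C$ are already free. The binding crosses their upper boundary transversely inside some face. Around this crossing choose a small product chart $Q$, with last coordinate $y$, in which $\Phi=\Phi_0$ and the free side is $\{y\leq0\}$. We now add the cubes of a large rectangular block, disjoint from $Q$, in lexicographic order. So it suffices to add one cube $\Delta$ that meets the current free polyhedron $C'$ in a disc.

Choose an arc $\Gamma\subset\partial C'$, avoiding the binding, from a point $o\in Q$ to the edge of this disc. There is an orientation preserving embedding $j$ of a neighbourhood of $\Delta\cup\Gamma$ into $Q$ that preserves $\Phi$ up to a positive factor, is the identity near $o$, and then descends into $\{y<0\}$. Indeed, by (F1) a ball about $\Delta$ embeds as a tiny ball in $Q\cap\{y<0\}$. Since the pages have dimension $d\geq5$, the path $\Phi/|\Phi|$ along the rest of $\Gamma$ lifts to an embedded arc outside this ball with the required ends. This lift extends to a tubular neighbourhood.

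Let $U$ be a thin regular neighbourhood of $\Gamma$ in $C'$. The ball $\Delta\cup U$ meets $\partial(C'\cup\Delta)$ in a disc. Remove from it a small open disc about $o$. The remaining annulus collapses onto its outer boundary, which lies in the free set $\overline{C'\setminus U}$. After subdivision, each simplex of this collapse lies in a hypersurface that is transverse to a vertical field. The flow of that field gives a chart as in Lemma \ref{lem:finger}, after rescaling $\Phi$. An isotopy of the hypersurface pushes the simplex from its free face into any given neighbourhood of its other faces. So Lemma \ref{lem:finger} adds the annulus, one elementary expansion at a time.

Hence, for a smooth half-space $R$ slightly larger than $C'\cup\Delta$ in $O$, the non-free part of $R$ lies in a ball $B$ in the domain of $j$ that meets $\partial R$ in a small disc near $o$. By the disc theorem, $j|_B$ extends to a diffeomorphism $j'$ with compact support in the interior of $R$. For a suitable positive function $\mu$, the map $\mu\cdot\Phi\circ j'$ differs from $\Phi$ only on a compact subset of the free part. By (M1) and (M2) we obtain a realization of $\Phi$ in which the non-free part of $R$ lies in $j(B)\subset Q$. Finally, a diffeomorphism of $Q$ in the $y$-direction, which preserves $\Phi$, pushes $j(B)$ into $\{y>0\}$. Now $C'\cup\Delta$ is free.
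\end{proof}

\subsection{Cutting and pasting (Step 4)}

The argument in this step is modelled on the theory of cobordism categories \cite{gmtw}. A \emph{slab} is a regular map defined near $D\times[a,b]$ that equals $\Phi_0$ near the side. A \emph{germ} is a slab with $a=b$. A slab $w$ defines a path of germs from its left end $X$ to its right end $X'$, and we write $w:X\to X'$.

By Gromov's theorem, the fundamental groupoid of the space of germs is that of the space of formal solutions along $D$, fixed near $\partial D$. In particular, the fundamental group at the trivial germ is $\pi_m(V_{n,p})$. We only consider the component of the trivial germ, which contains the right face of every cap.

Let $\mathsf R$ be the rotation that changes the signs of $x_{m-1}$ and $x_m$. It acts on germs and slabs. For every germ $X$ fix a cap $\mathsf a_X$ with right face $X$, taking $\Phi_0$ for the trivial germ, and put $\mathsf b_X=\mathsf a_{\mathsf RX}\circ\mathsf R$. For $w:X\to X'$ let
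\[
\br w=\mathsf a_X\,w\,\mathsf b_{X'}
\]
be the concatenation. It equals $\Phi_0$ near its boundary, so it can be used as a connected summand. We identify $\br w$ with $\br{\mathsf Rw}$. We also identify it with $\br{w'}$ if $w$ and $w'$ are homotopic relative to their ends, allowing reparametrizations of $x_m$. By (F2), identified summands are equivalent by a map that respects the caps.

Let $\mathcal G$ be the $\mathbb Z/2$-vector space generated by these summands, with $\Phi_0=0$, modulo the relations
\begin{equation}\label{eq:rel}
\br{ww'}+\br w+\br{w'}+\br{X'}=0\qquad\text{for }w:X\to X',\ w':X'\to X''.
\end{equation}
They say that $c(w)=\br w+\br{X'}$ is additive under concatenation.

\begin{lemma}\label{lem:paths}
Every path of germs is homotopic to a product of slabs and inverses of slabs. The function $c$ extends to an additive function on homotopy classes of paths.
\end{lemma}

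\begin{proof}
Represent a compact family of germs by slabs $\Theta_s$ on $D\times[0,\epsilon]$. For $s$ close to $s'$, a cut-off function gives a slab $w(s,s')$ that equals $\Theta_s$ at the left end and $\Theta_{s'}$ at the right end. The short path from $s$ to $s'$ is homotopic to $w(s,s')\Theta_{s'}^{-1}$, which proves the first claim.

Put $c(s,s')=c(w(s,s'))+c(\Theta_{s'})$. For close parameters this does not depend on the cut-off function or on $\epsilon$. The slab $w(s,s'')$ is homotopic to one that passes from $\Theta_s$ to $\Theta_{s'}$ on its first half and on to $\Theta_{s''}$ on its second half. Hence $c(s,s')+c(s',s'')=c(s,s'')$. So summing over a fine subdivision of a path gives a homotopy invariant. For the path of a slab $w$, the term $c(s,s')$ equals $c(w|_{[s,s']})$, and the sum is $c(w)$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $D\times[-1,1]$ be a box with $\Phi=\Phi_0$ near its side. Suppose that $D\times[-1,0]$ is a free cap, that $\Phi$ is regular on $D\times[0,\frac14]$, and that $D\times[\frac14,1]$ is free. Then the box can be made free by changes near $D\times[-1,\frac12]$.
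\end{lemma}

\begin{proof}
By Lemma \ref{lem:engulf}, the layer between the two free parts can be made arbitrarily thin. Let $X$ be its germ. Given a slab $w:X\to X'$, use (M1) to insert a short copy of $w$ immediately to the right of the layer. Shrink the right free part so that it begins after $w$, and extend the left one across $w$ by Lemma \ref{lem:engulf}. The layer now has the germ $X'$. Exchanging left and right, we can also follow a slab backwards.

By Lemma \ref{lem:paths} we reach the trivial germ after finitely many moves. Now use (M1) to put $\Phi_0$ to the left of the layer, and to put the original contents of the box, compressed in the $x_m$-direction, to its right. Undo the compression by (M2). This is possible because $\Phi_0$ does not depend on $x_m$, and afterwards the right free part covers the box.
\end{proof}

In particular, a free set can \emph{absorb} a free cap. Suppose that the set is joined to the side of the cap, near the right face, by a tube along the binding, and likewise for the twins. By (F3) the two unions can be identified. Shrink the free part of the cap slightly, extend the given free set over the tube and a collar of the right face by Lemma \ref{lem:engulf}, and apply Lemma \ref{lem:layer}. Then the whole union is free. All caps and junctions below can be joined by such tubes.

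\begin{lemma}\label{lem:swap}
Let $H_1,\ldots,H_4$ be identical disjoint caps such that the pairs $(H_1,H_2)$ and $(H_3,H_4)$ are free. At the cost of one junction, the pairs $(H_1,H_3)$ and $(H_2,H_4)$ can be made free instead.
\end{lemma}

\begin{proof}
Absorb $H_i$ into the left end of $S_i$. We obtain four identical balls, and all functions supported near them that agree on the four copies are admissible. Let $j$ be a diffeomorphism supported near these balls, the same on each, that maps the right end of $S_i$ onto a set containing $H_i$. Then $\Phi\circ j$ is realized by the same $(g,\lambda)$. So $(j\circ g,\lambda)$ realizes $\Phi$, and it has the required free pairs.
\end{proof}

\begin{lemma}\label{lem:real}
Every open book as in Theorem \ref{thm:main} or \ref{thm:even} is represented by an everywhere regular map that has a realization.
\end{lemma}

\begin{proof}
Write the open book as a slab $w_K$ from the trivial germ to itself. Then $\br{w_K}=c(\Lambda)$ in $\mathcal G$. We first find a realized summand $\Psi$, with a junction and free caps, that equals $c(\Lambda)$ in $\mathcal G$.

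If $\Lambda$ is divisible by $2$, then $c(\Lambda)=0$. We take $\Psi=\Phi_0$ in the flat model with two blocks of size $2$, which exists for $n\geq p+5$. It has a junction by Lemma \ref{lem:sym}.

In the situation of Theorem \ref{thm:main}, take $\Psi$ from Lemmas \ref{lem:formal} and \ref{lem:start}. Absorb one cap of every pair into the left end of a box $S_1$, and its twin into that of $S_2$. This leaves a single pair of free caps, with identical formal solutions on them. Join their left faces, the other junctions and $\infty$ by tubes along the binding. By (F3) and the disc theorem, an equivalence isotopic to the identity carries this region to the exterior of a box. After (M1) we thus have $\Psi=\br w$ for a slab $w:X\to\mathsf RX$.

The formal solution on the left cap gives a path $\gamma$ from the trivial germ to $X$, and $\Lambda=\gamma\,w\,(\mathsf R\gamma)^{-1}$. Applying $\mathsf R$ to a slab $X_1\to X_2$ changes $c$ by $\br{X_1}+\br{X_2}$. Hence $c(\mathsf R\gamma)=c(\gamma)+\br X$ by Lemma \ref{lem:paths}, and
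\[
c(\Lambda)=c(w)+\br X=\br w=\Psi .
\]

So in both cases $\Psi+\br{w_K}$ is, modulo $2$, a sum of left-hand sides of \eqref{eq:rel}. Consider realized connected sums of summands whose non-trivial caps, slightly shrunk, are grouped into free pairs. By Lemma \ref{lem:swap}, identical caps can be regrouped at will. It remains to check that two operations are possible.

\emph{Adding the four terms of \eqref{eq:rel}.} By (M1), create two copies of $\br w$ and two copies of $\br{X'}$ in the left ends of unused junctions. Pair the cap $\mathsf b_{X'}$ of one $\br w$ with that of one $\br{X'}$. Replace both by $w'\mathsf b_{X''}$, using (M1). These two summands become $\br{ww'}$ and $\br{w'}$.

\emph{Deleting two equal summands.} Pair their left caps with each other, and likewise their right caps. By Lemma \ref{lem:layer} the two summands can be made free twins. Replace both by $\Phi_0$.

Finitely many such operations turn $\Psi$ into $\br{w_K}$.
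\end{proof}

\section{Weakly isolated singularities}\label{sec:proof}

From now on $r$ denotes the distance from the origin of $\R^n$.

\begin{lemma}\label{lem:F}
Let $\Phi$ be an everywhere regular map that has a realization. Then there is a rational map $F$, without poles on a punctured ball in $\R^n$, whose restriction to each small sphere $S_r^{n-1}$ is regular and defines the open book of $\Phi$. Moreover, there is $c_0>0$ such that for every unit vector $a\in\R^p$,
\begin{equation}\label{eq:star}
|a\cdot F|\geq c_0|F|>0\quad\text{at all critical points of }a\cdot F|_{S_r^{n-1}} .
\end{equation}
\end{lemma}

\begin{proof}
By the Weierstrass theorem, an admissible function can be approximated in $C^1$ by elements of $\cR$, uniformly for small $\varrho$.

In the spherical model let $F$ approximate $\lambda\cdot\Phi\circ g$. Then $F=\lambda\cdot\tilde\Phi\circ g$, where $\tilde\Phi$ is $C^1$-close to $\Phi$, and (F2) identifies the open book. At a critical point of $a\cdot F$ we have $a\cdot d\tilde\Phi=-(a\cdot\tilde\Phi)\,d\log\lambda$. Since $\log\lambda$ is tame and $\tilde\Phi$ is uniformly regular, $|a\cdot\tilde\Phi|$ is bounded below. This gives \eqref{eq:star}.

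In the flat model let $E\in\cR^p$ approximate $\lambda\cdot\Phi\circ g-\Phi_0$. Let $Y_0\subset Y$ be a compact neighbourhood of the set in (iii). The map $E$ is bounded, and outside $g^{-1}(Y_0)$ its derivatives with respect to $x_1,\ldots,x_p$ are small. Its first and second derivatives in $(x,t)$ are bounded by a power of $1/|t|$. Over $Y_0$, the same is true of $x$ and of its derivative with respect to the marking. For $1\ll M\ll M'$ and $(X,t)\in\R^m\times\R$ put
\[
F(X,t)=\Phi_0(X)+t^{2M}\,\kappa\,E(X/t^{2M},t),\qquad \kappa=\bigl(1+|X|^2/t^{2M+2}\bigr)^{-M'} .
\]
To remove the poles along $t=0$, replace the reciprocal $1/Q$ of the denominator of $E(X/t^{2M},t)$ by $Q/(Q^2+r^{2M''})$, with $M''$ large.

Where $|X|\geq|t|^M$, the second term of $F$ and its derivative are $O(|t|^{M'})$. There the restriction of $F/r$ to the rescaled sphere is $C^1$-close to $\Phi_0$.

Where $|X|\leq|t|^M$, use $x=X/r^{2M}$ as a coordinate on the sphere. Then $F/r^{2M}$ equals $\Phi_0(x)+\kappa E(x,\pm r)$, up to an error whose $C^1$ norm is bounded by a high power of $r$. The derivative of $\kappa$ is equally small, and so is $\kappa-1$ over $Y_0$. Hence over $Y_0$ we argue as in the spherical model. Outside $Y_0$ the derivative with respect to $x_1,\ldots,x_p$ is close to the identity, so $a\cdot F$ has no critical points there.

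This proves regularity and \eqref{eq:star}. The same estimates hold along the linear homotopy to the map that is $r^{2M}\lambda\cdot\Phi\circ g$ over $Y_0$ and $\Phi_0$ elsewhere. So (F2) again identifies the open book.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:even}]
Take $F$ from Lemmas \ref{lem:real} and \ref{lem:F}. Choose a polynomial $Q$, positive on a punctured ball, such that $QF$ is a polynomial map, and put $f=r^2QF$. Near the origin, $f$ and $F$ have the same zeros and the same argument. Regularity implies that $f$ is a submersion at each of these zeros. So the singularity of $f$ is weakly isolated, and $f/|f|$ is the given fibration.
\end{proof}

\section{Isolated critical points}\label{sec:rat}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Let $F$ be as in Lemma \ref{lem:F}. By the {\L}ojasiewicz inequality there is an $M$ with $r^M\leq|F|\leq r^{-M}$ at all points that occur in \eqref{eq:star}. We claim that on some punctured ball none of the maps $r^sF$ with $s\geq(M+1)/c_0$ has a critical point.

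Otherwise there is a semialgebraic curve, parametrized by $r$, along which
\[
a\cdot dF+s\,(a\cdot F)\,dr/r=0
\]
for some unit vector $a$ and some such $s$, both depending on $r$. Its points are critical points of $a\cdot F$ on their spheres, so \eqref{eq:star} applies. The Puiseux expansion of $F$ along the curve gives $|r\,dF/dr|\leq(M+o(1))|F|$. Evaluating the equation on the tangent vector, we find $sc_0\leq M+o(1)$, a contradiction.

Put $G=r^{2l}F$ with $l$ large. This germ is rational and of class $C^k$, and the origin is an isolated critical point. Since $r^sG$ is a submersion for all $s\geq0$, the gradients of $r$ and $|G|$ along a fibre of $G/|G|$ never point in opposite directions. So there is a vector field tangent to these fibres that increases both $r$ and $|G|$. As in \cite[\S5 and \S11]{milnor}, its flow identifies the fibration of the Milnor tube of $G$ with $G/|G|$ on a small sphere, which is the given open book.
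\end{proof}

\end{document}
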